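\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Fpb}{\overline{\mathbf{F}}_p}
\newcommand{\one}{\mathbf{1}}
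\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathrm{H}}

\begin{document}

\title[Extensions for local division algebras]{A short computation of extensions between mod $p$ representations of local division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a central division algebra of degree $d>1$ over a non-Archimedean local field of residue characteristic $p$. Under restrictions on $p$, Keisling and Pentland determined $\Ext^1_{D^\times}(\pi,\pi')$ for all smooth irreducible mod $p$ representations $\pi$ and $\pi'$. We give a short elementary proof of their theorem, valid for every $p$. The computation of the Frattini subgroup of $1+\varpi_D\O_D$ is replaced by one ring identity, which shows that a homomorphism from this group to an abelian group is invariant under conjugation by $D^\times$ on $1+\varpi_D^2\O_D$.
\end{abstract}

\maketitle

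\tableofcontents

\section{Introduction}\label{sec:intro}

Let $D$ be a central division algebra of degree $d>1$ over a non-Archimedean local field $F$ with residue characteristic $p$. Smooth mod $p$ representations of $D^\times$ form one side of the expected mod $p$ Jacquet--Langlands correspondence, and they arise from representations of $\mathrm{GL}_d(F)$ through the functor of \cite{Sch18}. The irreducible ones are induced from characters of the subgroups $D_a^\times=F^\times\O_D^\times\langle\varpi_D^a\rangle$ with $a\mid d$; see \cite[Prop.~1.3.1]{Ly13}. Keisling and Pentland \cite{KP24} found all extensions between them, assuming $p>de+1$ if $F/\Q_p$ has ramification degree $e$, and $p\nmid d$ if $F$ has characteristic $p$.

We give a simpler proof of their main theorem, and it needs neither assumption. Write $\sigma$ for the automorphism of the residue field $k_D$ induced by the uniformizer $\varpi_D$, and for $i\ge0$ put
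\[\eta_i:k_D^\times\to\Fpb^\times,\qquad \eta_i(t)=\left(\frac{t}{\sigma(t)}\right)^{p^i}.\]

\begin{theorem*}[Theorem \ref{thm:main}]
Let $\pi=\Ind_{D_a^\times}^{D^\times}\chi$ and $\pi'=\Ind_{D_{a'}^\times}^{D^\times}\chi'$ be irreducible, where $\chi$ and $\chi'$ are characters. Put $m=\lcm(a,a')$ and $S=\{\chi^s: s=\varpi_D^j,\ 0\le j<\gcd(a,a')\}$, and view $\chi'$ and the elements of $S$ as characters of $D_m^\times$. Then
\[\Ext^1_{D^\times}(\pi,\pi')\simeq\bigoplus_{\chi^s\in S}A_{\chi^s},\]
where the summands are as follows.
\begin{itemize}
\item If $\chi'=\chi^s$, there is an exact sequence
\[0\to\Fpb\to A_{\chi^s}\to\H^1(1+\pi_F\O_F,\Fpb)\to0.\]
\item If $\chi'\otimes(\chi^s)^*$ is extended trivially from some $\eta_i$, then $m=d$ and $A_{\chi^s}\simeq\Fpb$.
\item In all other cases $A_{\chi^s}=0$.
\end{itemize}
\end{theorem*}

For $p$-adic $F$, a summand of the first kind has dimension $[F:\Q_p]+1$ if $F$ has no primitive $p$th root of unity, and $[F:\Q_p]+2$ if it has one. The hypothesis of \cite{KP24} excludes the latter case. For $F$ of characteristic $p$ the dimension is countably infinite.

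The difficulty lies in finding the homomorphisms from $I_1=1+\varpi_D\O_D$ to $\Fpb$. In \cite{KP24} this is done by computing the Frattini subgroup of $I_1$. That computation rests on the determination of the commutator subgroup of the norm one part of $I_1$ (\cite{Rie70}, \cite[\S1.4]{PR94}), for which one finds the span of the commutator map on every graded piece of the congruence filtration. Henn \cite[\S5.1]{Hen17} uses the same graded method for the Morava stabilizer groups, where $F=\Q_p$ and $p$ is arbitrary. For unramified $F/\Q_p$ and large $p$, Dotto and Le Hung \cite{DLH25} study the cohomology of $\O_D^\times$ in all degrees through Lazard's graded Lie algebras.

Our proof computes no commutator subgroup and no $p$th powers, and it uses no spectral sequence. It starts from the fact that $1-xy$ and $1-yx$ have the same image in the abelianization of $I_1$ whenever $x,y\in\varpi_D\O_D$. Taking $x$ to be a uniformizer, we see that all of $D^\times$ acts trivially on the image of $I_2=1+\varpi_D^2\O_D$ there. Consequently a homomorphism that transforms by a nontrivial character vanishes on $I_2$, and an invariant one is Galois invariant on the principal units of an unramified maximal subfield. In both cases it is then easy to identify.

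The fact about $1-xy$ and $1-yx$ is not new. Such relations are familiar from the study of $K_1$ of rings \cite{MM84,Vas05}. The closest statement we know is Sheiham's \cite[Prop.~3.4(3)]{She03}, which proves it for the kernel of a local augmentation, using an identity attributed to Vaserstein. What we add is its application to this problem. The reduction to characters, the exact sequence of Proposition \ref{prop:sequence} and the explicit homomorphisms in \S\ref{sec:H1} are those of \cite{KP24}. Passing to an unramified maximal subfield is the classical way to study the reduced norm, as in \cite[\S1.4]{PR94}. We prove everything we use beyond textbook facts, and we do not treat the higher extension groups considered in \cite{KP24}.

In \S\ref{sec:prelims} we list the facts about $D$ that are needed. In \S\ref{sec:reduction} we reduce the theorem to a question about homomorphisms $I_1\to\Fpb$. We answer that question in \S\ref{sec:H1} and deduce the theorem in \S\ref{sec:Ext}.

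\subsection{Notation}
We mostly keep the notation of \cite{KP24}. The rings of integers of $F$ and $D$ are $\O_F$ and $\O_D$. Their residue fields $k_F$ and $k_D$ have $q=p^f$ and $q^d$ elements, and we fix an embedding $k_D\subset\Fpb$. We write $\pi_F$ for a uniformizer of $F$, $[\cdot]:k_D\to\O_D$ for the Teichm\"uller lift, and $\Nrd$ for the reduced norm. Put $U_F=1+\pi_F\O_F$ and $I_n=1+\varpi_D^n\O_D$ for $n\ge1$.

Representations and characters are smooth and have coefficients in $\Fpb$, and $\Ext$ is taken among smooth representations. The trivial character is $\one$, the inverse of $\chi$ is $\chi^*$, and $\chi^s(h)=\chi(s^{-1}hs)$. Homomorphisms to the discrete additive group $\Fpb$ are always continuous, so that $\H^1(G,\Fpb)=\Hom(G,\Fpb)$.

\section{Preliminaries}\label{sec:prelims}

\subsection{Structure of division algebras}
The following facts can be found in \cite[\S\S13--14]{Rei75}. The Teichm\"uller lifts generate an unramified extension $E/F$ of degree $d$ inside $D$. The uniformizer $\varpi_D$ can be chosen so that $\varpi_D^d=\pi_F$ and conjugation by $\varpi_D$ induces a generator $\sigma$ of $\Gal(E/F)=\Gal(k_D/k_F)$. The groups $I_n$ are pro-$p$, are normal in $D^\times$, and form a basis of neighbourhoods of $1$. The map $b\mapsto1+[b]\varpi_D^n$ identifies the additive group $k_D$ with $I_n/I_{n+1}$, and for $t\in k_D^\times$ we have
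\begin{equation}\label{eq:torus}
[t]\,(1+[b]\varpi_D^n)\,[t]^{-1}=1+\left[\frac{t}{\sigma^n(t)}\,b\right]\varpi_D^n.
\end{equation}
For $a\mid d$, the group $D_a^\times$ is open, normal and of index $a$ in $D^\times$, and
\[D_a^\times=I_1\rtimes\Gamma_a,\qquad\text{where }\Gamma_a=[k_D^\times]\rtimes\varpi_D^{a\Z}.\]

The reduced norm maps $I_1$ continuously into $U_F$ and agrees with $\Nm_{E/F}$ on $E$. Put $U_E=1+\pi_F\O_E$. Since $E/F$ is unramified,
\begin{equation}\label{eq:norm}
\Nm_{E/F}:U_E\to U_F\ \text{ is surjective, with kernel }\{\sigma(y)/y:y\in U_E\}.
\end{equation}
Surjectivity is \cite[Ch.~V, \S2, Prop.~3]{Ser79}. The kernel is given by Hilbert's Theorem 90, because $U_E$ is a $\sigma$-equivariant direct factor of $E^\times=\pi_F^\Z\times[k_D^\times]\times U_E$.

\begin{lemma}\label{lem:span}
The subgroup $T=\{t/\sigma(t):t\in k_D^\times\}$ of $k_D^\times$ spans $k_D$ additively.
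\end{lemma}

\begin{proof}
The span is a subring of $k_D$, hence a subfield. It has at least $|T|=\frac{q^d-1}{q-1}>q^{d-1}\ge q^{d/2}$ elements, so it is not a proper subfield.
\end{proof}

\subsection{Characters of \texorpdfstring{$D_a^\times$}{Dax}}
Since $\Fpb^\times$ has no $p$-torsion, every character $\psi$ of $D_a^\times$ is trivial on $I_1$. We say that $\psi$ is \emph{extended trivially from $\eta_i$} if $\psi([t])=\eta_i(t)$ for all $t\in k_D^\times$ and $\psi(\varpi_D^a)=1$. Such a character is nontrivial, as $|T|>1$.

\section{Reduction to cohomology}\label{sec:reduction}

We first pass from $\pi$ and $\pi'$ to characters. The notation is that of the theorem in \S\ref{sec:intro}.

\begin{lemma}\label{lem:mackey}
We have $\Ext^1_{D^\times}(\pi,\pi')\simeq\bigoplus_{\chi^s\in S}\Ext^1_{D_m^\times}(\one,\chi'\otimes(\chi^s)^*)$.
\end{lemma}

\begin{proof}
For an open subgroup of finite index, induction and restriction are exact and adjoint on both sides, so Frobenius reciprocity holds for $\Ext^1$ in either variable. We have $D_a^\times\cap D_{a'}^\times=D_m^\times$, and the elements $s=\varpi_D^j$ with $0\le j<\gcd(a,a')$ represent $D_{a'}^\times\backslash D^\times/D_a^\times$. Mackey's formula therefore gives
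\[\Ext^1_{D^\times}(\pi,\pi')\simeq\Ext^1_{D_{a'}^\times}(\Res\pi,\chi')\simeq\bigoplus_s\Ext^1_{D_{a'}^\times}(\Ind_{D_m^\times}^{D_{a'}^\times}\chi^s,\chi')\simeq\bigoplus_s\Ext^1_{D_m^\times}(\chi^s,\chi'),\]
and we twist by $(\chi^s)^*$. Finally, different $s$ give different elements of $S$. Indeed, the $\chi^s$ all agree on $\varpi_D^a$, so two that agreed on $D_m^\times$ would agree on $D_a^\times$. This would give $\dim\End_{D^\times}(\pi)>1$, contrary to Schur's lemma.
\end{proof}

For a character $\psi$ of $D_a^\times$, let $X(\psi)$ be the space of $\varphi\in\Hom(I_1,\Fpb)$ such that
\begin{equation}\label{eq:eigen}
\varphi(gzg^{-1})=\psi(g)\varphi(z)\qquad\text{for all }g\in D_a^\times,\ z\in I_1.
\end{equation}

\begin{proposition}\label{prop:sequence}
There is a surjection $\Ext^1_{D_a^\times}(\one,\psi)\to X(\psi)$. Its kernel is $\Fpb$ if $\psi=\one$, and is zero otherwise.
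\end{proposition}

\begin{proof}
Write an extension as $g\mapsto\left(\begin{smallmatrix}\psi(g)&c(g)\\0&1\end{smallmatrix}\right)$. This identifies $\Ext^1_{D_a^\times}(\one,\psi)$ with the space of locally constant functions $c$ satisfying $c(gh)=c(g)+\psi(g)c(h)$, modulo multiples of $\psi-1$. The restriction of $c$ to $I_1$ is a homomorphism depending only on the class of $c$. It lies in $X(\psi)$, because
\[c(gzg^{-1})+c(g)=c(gz)=c(g)+\psi(g)c(z).\]
Conversely, each $\varphi\in X(\psi)$ is the restriction of the cocycle $c(z\gamma)=\varphi(z)$, where $z\in I_1$ and $\gamma\in\Gamma_a$.

The cocycles vanishing on $I_1$ are those of the discrete quotient $\Gamma_a$, so the kernel is $\H^1(\Gamma_a,\psi)$. As $|k_D^\times|$ is prime to $p$, inflation identifies this group with $\H^1(\varpi_D^{a\Z},\psi^{k_D^\times})$, which is the cokernel of $\varpi_D^a-1$ on the invariants $\psi^{k_D^\times}$. The cokernel is $\Fpb$ if $\psi$ is trivial on both $[k_D^\times]$ and $\varpi_D^a$, and is zero otherwise.
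\end{proof}

\section{Cohomology of \texorpdfstring{$I_1$}{I1}}\label{sec:H1}

It remains to find $X(\psi)$. The next lemma takes the place of the Frattini subgroup.

\subsection{Conjugation on \texorpdfstring{$I_2$}{I2}}

\begin{lemma}\label{lem:key}
Let $\varphi$ be a homomorphism from $I_1$ to an abelian group. Then
\[\varphi(gzg^{-1})=\varphi(z)\qquad\text{for all }g\in D^\times,\ z\in I_2.\]
\end{lemma}

\begin{proof}
Let $x,y\in\varpi_D\O_D$. The elements $u=1-x$, $v=1-y$ and $w=u^{-1}+v^{-1}-1$ lie in $I_1$, and
\[1-xy=u+v-uv=uwv,\qquad 1-yx=u+v-vu=vwu.\]
Hence $\varphi(1-xy)=\varphi(1-yx)$. If $x$ is a uniformizer of $D$, then every $z\in I_2$ has the form $1-yx$ with $y\in\varpi_D\O_D$, and $xzx^{-1}=1-xy$. This proves the lemma when $g$ is a uniformizer, and the uniformizers generate $D^\times$.
\end{proof}

\subsection{Computing cohomology}
We treat the nontrivial characters first. Define $\phi_i\in\Hom(I_1,\Fpb)$ to be trivial on $I_2$ and to satisfy $\phi_i(1+[b]\varpi_D)=b^{p^i}$.

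\begin{proposition}\label{prop:nontrivial}
Let $\psi\ne\one$ be a character of $D_a^\times$. If $\psi$ is extended trivially from some $\eta_i$, then $a=d$ and $X(\psi)=\Fpb\,\phi_i$. Otherwise $X(\psi)=0$.
\end{proposition}

\begin{proof}
Let $\varphi\in X(\psi)$. Since $\psi\neq\one$, comparing \eqref{eq:eigen} with Lemma \ref{lem:key} shows that $\varphi$ vanishes on $I_2$. So $\varphi$ is determined by the additive map $\bar\varphi(b)=\varphi(1+[b]\varpi_D)$ on $k_D$. By \eqref{eq:torus},
\[\bar\varphi(t/\sigma(t))=\psi([t])\,\bar\varphi(1)\qquad\text{for all }t\in k_D^\times.\]
By Lemma \ref{lem:span}, $\varphi$ is therefore determined by $\bar\varphi(1)$, and $\dim X(\psi)\le1$.

Suppose $\varphi\ne0$, and scale it so that $\bar\varphi(1)=1$. Then $\bar\varphi$ is multiplicative on $T$, hence on its span $k_D$. It is thus a field embedding $b\mapsto b^{p^i}$, and $\psi([t])=\eta_i(t)$. Taking $g=\varpi_D^a$ and $z=1+\varpi_D$ in \eqref{eq:eigen} gives $\psi(\varpi_D^a)=1$. So $\psi$ is extended trivially from $\eta_i$.

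Conversely, let $\psi$ be extended trivially from $\eta_i$. As $\psi$ is invariant under conjugation by $\varpi_D^a$, we have $\eta_i\circ\sigma^a=\eta_i$. Thus $\sigma^a$ fixes $T$ pointwise, and $a=d$ by Lemma \ref{lem:span}. The group $D_d^\times$ is generated by $I_1$, the central element $\pi_F$ and $[k_D^\times]$, so \eqref{eq:torus} shows that $\phi_i\in X(\psi)$.
\end{proof}

\begin{proposition}\label{prop:trivial}
For the trivial character of $D_a^\times$, the map $\lambda\mapsto\lambda\circ\Nrd$ is an isomorphism from $\Hom(U_F,\Fpb)$ onto $X(\one)$.
\end{proposition}

\begin{proof}
The map takes values in $X(\one)$, and it is injective because $\Nrd(U_E)=U_F$. Let $\varphi\in X(\one)$. Since $U_E\subset I_d\subset I_2$, Lemma \ref{lem:key} with $g=\varpi_D$ gives $\varphi(\sigma(y))=\varphi(y)$ for $y\in U_E$. By \eqref{eq:norm}, $\varphi|_{U_E}=\lambda\circ\Nm_{E/F}$ for a homomorphism $\lambda:U_F\to\Fpb$, which is continuous because $U_E$ is compact. After subtracting $\lambda\circ\Nrd$ we may assume that $\varphi$ vanishes on $U_E$, and we must show that $\varphi=0$.

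If not, then by continuity there is a largest $n\ge1$ with $\varphi(I_n)\ne0$, and $\bar\varphi(b)=\varphi(1+[b]\varpi_D^n)$ is a nonzero additive map on $k_D$. We cannot have $d\mid n$, since then $1+[b]\varpi_D^n\in U_E$. So there is $t\in k_D^\times$ with $\tau=t/\sigma^n(t)\ne1$. By \eqref{eq:torus} and \eqref{eq:eigen}, $\bar\varphi(\tau b)=\bar\varphi(b)$ for all $b$. Hence $\bar\varphi$ vanishes on $(\tau-1)k_D=k_D$, a contradiction.
\end{proof}

\begin{remark}
The hypotheses of \cite{KP24} imply $p\nmid d$, and in that case even \eqref{eq:norm} is unnecessary. Galois invariance gives $\varphi(\Nm_{E/F}y)=d\,\varphi(y)$ on $U_E$, so one can take $\lambda=d^{-1}\varphi|_{U_F}$. Injectivity follows from $\Nrd(x)=x^d$ for $x\in U_F$.
\end{remark}

Although the main theorem does not require it, we also recover the description of $\H^1(I_1,\Fpb)$ given in \cite{KP24}, now for all $p$.

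\begin{corollary}
Let $D^\times$ act on $\H^1(I_1,\Fpb)$ by $(g\varphi)(z)=\varphi(g^{-1}zg)$, and extend each $\eta_i$ trivially to $D_d^\times$. Then
\[\H^1(I_1,\Fpb)\simeq\H^1(U_F,\Fpb)\oplus\bigoplus_{i=0}^{f-1}\Ind_{D_d^\times}^{D^\times}\eta_i^*,\]
with trivial action on the first summand.
\end{corollary}

\begin{proof}
The group $D_d^\times$ acts through $k_D^\times$, which is abelian of order prime to $p$. So $\H^1(I_1,\Fpb)$ is the direct sum of the spaces $X(\psi)$ over the characters $\psi$ of $D_d^\times$. By the two propositions and Lemma \ref{lem:span}, the nonzero ones are $\Hom(U_F,\Fpb)\circ\Nrd$ and the distinct lines $\Fpb\phi_i$ for $0\le i<df$. The line $\Fpb\phi_i$ affords $\eta_i^*$. Finally, $\varpi_D$ permutes the $\phi_i$ in orbits of size $d$, given by the classes of $i$ modulo $f$.
\end{proof}

\section{Extensions of irreducibles}\label{sec:Ext}

\begin{theorem}\label{thm:main}
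Let $p$ be any prime, and let $\pi,\pi',m$ and $S$ be as in \S\ref{sec:intro}. Then $\Ext^1_{D^\times}(\pi,\pi')\simeq\bigoplus_{\chi^s\in S}A_{\chi^s}$, where $A_{\chi^s}$ depends as follows on the character $\psi=\chi'\otimes(\chi^s)^*$ of $D_m^\times$.
\begin{itemize}
\item If $\psi=\one$, there is an exact sequence
\[0\to\Fpb\to A_{\chi^s}\to\H^1(1+\pi_F\O_F,\Fpb)\to0.\]
\item If $\psi$ is extended trivially from some $\eta_i$, then $m=d$ and $A_{\chi^s}\simeq\Fpb$.
\item In all other cases $A_{\chi^s}=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{lem:mackey} gives the decomposition, with $A_{\chi^s}=\Ext^1_{D_m^\times}(\one,\psi)$. If $\psi=\one$, Propositions \ref{prop:sequence} and \ref{prop:trivial} give the exact sequence. If $\psi\ne\one$, then $A_{\chi^s}\simeq X(\psi)$ by Proposition \ref{prop:sequence}, and Proposition \ref{prop:nontrivial} gives the other two cases.
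\end{proof}

We end with a case outside the range of \cite{KP24}.

\begin{example}
Let $D$ be the quaternion division algebra over $\Q_2$, so that $|k_D|=4$ and $\sigma(t)=t^2$. Take $\pi=\pi'=\Ind_{D_2^\times}^{D^\times}\chi$, where $\chi([t])=t$ and $\chi(\pi_F)=1$. For $s=1$ we have $\psi=\one$, and the summand has dimension $3$ because $1+2\Z_2\simeq\Z_2\times\Z/2\Z$. For $s=\varpi_D$ the character $\psi$ is extended trivially from $\eta_0$, and the summand has dimension $1$. Hence $\dim\Ext^1_{D^\times}(\pi,\pi)=4$.
\end{example}

\end{document}
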